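# Generalized Kähler structures on solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Paradiso classified the six-dimensional almost abelian Lie groups with a left-invariant generalized Kähler structure. We prove a structure theorem for all solvable Lie groups in all dimensions, and determine every such structure when the nilradical is abelian. In the presence of a lattice, the nilradical must be abelian in dimension at most 10. This bound is sharp: for every $p$ we construct a compact generalized Kähler solvmanifold of dimension $2p(p+1)$ whose nilradical is $p$-step nilpotent.

## 1. Introduction

A *generalized Kähler (GK) structure* on a real Lie algebra $\mathfrak g$ is an inner product $(\,,)$ with two orthogonal integrable complex structures $J_\pm$ such that $H=d^c_+\omega_+=-d^c_-\omega_-$ is closed. It is *split* if $J_+$ and $J_-$ commute. All dimensions are real.

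### Previous results

Cavalcanti [Ca] proved that a nilpotent GK Lie algebra is abelian. Fino and Tomassini [FT] constructed a non-Kähler six-dimensional GK solvmanifold. Arroyo and Lafuente [AL] gave a sufficient condition for an almost abelian algebra to be GK.

Fino and Paradiso [FP1] classified the six-dimensional almost abelian GK algebras, and showed that the non-Kähler ones carry only split structures. In [FP2] they proved non-existence results for some six-dimensional almost nilpotent algebras, and found non-split almost abelian examples in higher dimension. Further examples are due to Brienza and Fino [BF1, BF2] or come from Oeljeklaus–Toma manifolds [FV, SW].

To my knowledge, all previously known compact examples have abelian nilradical. A general structure theory was available only in the Kähler case, by Gindikin–Vinberg [GV] and Dorfmeister [Do].

### New results

The *roots* of a solvable algebra $\mathfrak g$ are its weights on $\mathfrak g_{\mathbb C}$ given by Lie's theorem. Let $r$ be the dimension of the span of their real parts.

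**Theorem A.** *Let $\mathfrak g$ be a solvable GK Lie algebra. The span of the real parts of its roots has an orthogonal basis $\alpha_1,\dots,\alpha_r$ with the following properties, where $A_i=\alpha_i^\sharp/|\alpha_i|^2$ and $P_i=J_+A_i$.*

*(a) The space $\mathfrak s=[\mathfrak g,\mathfrak g]^\perp$ is abelian. For $X\in\mathfrak s$, the operator $\operatorname{ad}X$ is normal, its skew part commutes with $J_\pm$, $\iota_XH=0$, and $[X,P_i]=\alpha_i(X)P_i$.*

*(b) The real part of each root is one of $0$, $\pm\frac12\alpha_i$, $\frac12(\pm\alpha_i\pm\alpha_j)$ with $i\ne j$, or $\alpha_i$. Each $\alpha_i$ occurs exactly once.*

*(c) As a vector space, $\mathfrak g$ is the orthogonal sum of three $J_\pm$-invariant subalgebras $\mathfrak b_+,\mathfrak b_-,\mathfrak f$. On $\mathfrak b_\pm$ we have $J_-=\pm J_+$, and $\omega_+$ is exact. The algebra $\mathfrak f$ is flat and $H|_{\mathfrak f}=0$. Each pair $A_i,P_i$ lies in $\mathfrak b_+$ or in $\mathfrak b_-$.*

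*(d) If $\mathfrak g$ is unimodular, then $\dim\mathfrak f\ge\dim\mathfrak b_++\dim\mathfrak b_-\ge2r$.*

To state the classification, define a *model* by the following data.

* An orthogonal sum $V=V_0\oplus\bigoplus_{i=1}^r(\mathbb RA_i\oplus\mathbb RP_i\oplus U_i)$, where $V_0$ and the $U_i$ may be zero, and signs $\varepsilon_i=\pm1$.
* Orthogonal complex structures $J_\pm$ preserving $V_0$ and each $U_i$, with $J_+A_i=P_i=\varepsilon_iJ_-A_i$ and $J_-=-\varepsilon_iJ_+$ on $U_i$. No relation is imposed on $V_0$.
* A linear family $(K_X)_{X\in V}$ of commuting skew endomorphisms that commute with $J_\pm$, kill each $A_i$ and preserve each $U_i$. We require $K_X=0$ whenever $X=P_i$, $X\in U_i$, or $X=K_YZ$ for some $Y,Z$.

Let $\alpha_i$ be the coordinate along $A_i$. Let $\sigma_i$ act by $1$ on $P_i$, by $-\frac12$ on $U_i$, and by $0$ on the other summands. Put
$$\rho_X=K_X+\sum_i\alpha_i(X)\sigma_i,\qquad [X,Y]=\rho_XY-\rho_YX .$$

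**Theorem B.** *The solvable GK Lie algebras with abelian nilradical, together with their GK structures, are exactly the models. A model has $H=0$ if and only if all $U_i$ vanish. It is split if and only if $J_\pm$ commute on $V_0$.*

**Corollary.** *The almost abelian algebra $\mathbb R\ltimes_B\mathbb R^{2n-1}$ is GK if and only if a nonzero multiple of $B$ is conjugate to*
$$(a)\oplus\bigoplus_{k=1}^{n-1}\begin{pmatrix}c_k&\theta_k\\-\theta_k&c_k\end{pmatrix},\qquad a\in\{0,1\},\quad c_k\in\{0,-a/2\},\quad\theta_k\in\mathbb R .$$
*Such an algebra admits a Kähler structure if and only if all $c_k$ vanish. Non-split structures with $H\neq0$ require $n\ge4$.*

The case $n=3$ is the GK classification of [FP1]. The next two theorems concern compact quotients of the simply connected group $\mathbf G$ of $\mathfrak g$.

**Theorem C.** *Let $\mathfrak g$ be a solvable GK Lie algebra such that $\mathbf G$ has a lattice. If $\dim\mathfrak g\le10$ or $r\le1$, then $\mathfrak g$ is a model with $\dim U_i=2$ for all $i$. In particular, on any six-dimensional solvmanifold, every invariant GK structure with $H\ne0$ is split.*

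**Theorem D.** *For every $p\ge1$ there is a compact solvmanifold $\Gamma\backslash\mathbf G$ of dimension $2p(p+1)$ with an invariant GK structure, such that the nilradical of $\mathbf G$ is exactly $p$-step nilpotent. It admits no Kähler structure.*

We do not list all GK algebras with non-abelian nilradical.

The main proof uses a deformation of the type studied in [GS], modelled on the generalized Kähler–Ricci flow [ST]; compare the long-time existence theorem of [FLS]. Lemma 3 imitates the monodromy theorem of Hodge theory [Sc]. The examples use T-duality [CG, dBGS] and the cyclic symmetry of the double of a Borel subalgebra [BV].

## 2. Preliminaries

For a closed 3-form $H$ on $\mathfrak g$, the *double* is $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$, with invariant form $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and Lie bracket
$$[X+\xi,Y+\eta]=[X,Y]+\operatorname{ad}^*_X\eta-\operatorname{ad}^*_Y\xi+H(X,Y,\cdot).$$

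By Gualtieri's theorem [Gu], GK structures with torsion $H$ correspond to pairs $I,J$ of commuting orthogonal integrable complex structures on $\mathfrak d$ such that $G=-IJ$ interchanges $X$ and $X^\flat$. The sign convention for $H$ will not matter. Explicitly,
$$\begin{aligned}2IX^\flat&=(J_+-J_-)X+((J_++J_-)X)^\flat,\\ 2JX^\flat&=(J_++J_-)X+((J_+-J_-)X)^\flat .\end{aligned}\tag{1}$$
Interchanging $I$ and $J$ replaces $J_-$ by $-J_-$.

**Lemma 1.** *Suppose two Lie brackets on a vector space differ by $K_XY-K_YX$, and $((\,,),J_\pm)$ is GK for the first. If every $K_X$ is skew, commutes with $J_\pm$ and annihilates $H$, then the structure is GK for the second bracket, with the same $H$.*

*Proof.* The Nijenhuis tensor is linear in the bracket, and vanishes for $K_XY-K_YX$ because $[K_X,J_\pm]=0$. The two differentials differ by $\pm\sum_k v^k\wedge K_{v_k}$, for dual bases $v_k,v^k$. Hence they agree on $\omega_\pm$ and on $H$. ∎

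## 3. Solvable quadratic Lie algebras

In this section $\mathfrak d$ is any solvable Lie algebra with a nondegenerate invariant symmetric form $\langle\,,\rangle$. It carries commuting orthogonal integrable complex structures $I,J$ such that $(x,y)=\langle Gx,y\rangle$ is positive definite, where $G=-IJ$. Thus $G^2=1$, $IG=J$ and $JG=I$.

Orthogonality and adjoints now refer to $(\,,)$. For an operator $T$, we write $\|T\|$ for its Hilbert–Schmidt norm, $|T|$ for its operator norm, and $T^s$ for its symmetric part. If $T=\operatorname{ad}x$, then $T^*=-GTG$.

Identify $\mathfrak d^*$ with $\mathfrak d$ by $\langle\,,\rangle$. The centre $\mathfrak z$ is the annihilator of $[\mathfrak d,\mathfrak d]$, so it contains the span $\mathfrak r$ of the real parts of the roots. For $z\in\mathfrak z$ put
$$N_z=\operatorname{ad}(Iz),\quad M_z=\operatorname{ad}(Jz),\quad D_z=\operatorname{ad}(Gz),\quad Q_z=-N_zJ,\quad R_z=M_zI .$$

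Integrability reads $[\operatorname{ad}(Ix),I]=I[\operatorname{ad}x,I]$, and likewise for $J$. So $N_z,Q_z$ commute with $I$, and $M_z,R_z$ commute with $J$. It follows that $Q_z,R_z$ are symmetric, and that
$$N_z^s=\tfrac12(N_z+JN_zJ),\qquad M_z^s=\tfrac12(M_z+IM_zI).$$
For $a,b\in\mathfrak z$ we also have
$$Q_ab=[Jb,Ia]=R_ba,\qquad [N_a,M_b]=[Q_a,R_b]G. \tag{2}$$

Integrability further gives $[D_z,I]=-I[M_z,I]$ and $[D_z,J]=-J[N_z,J]$. Hence $D_z+IM_z^s+JN_z^s$ commutes with $I$ and $J$. It is therefore the skew part of $D_z$, and
$$D_z^s=-IM_z^s-JN_z^s=\tfrac12(R_z-GR_zG)-\tfrac12(Q_z-GQ_zG). \tag{3}$$
The two terms are orthogonal, since one anticommutes with $I$ and the other commutes with it.

We use the symmetry $I\leftrightarrow J$ repeatedly. It interchanges $Q_z$ and $-R_z$.

### A trace identity

**Lemma 2.** *There is $\zeta\in\mathfrak r$ such that, for all $z\in\mathfrak z$,*
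$$\|D_z^s\|^2=\|M_z^s\|^2+\|N_z^s\|^2=(Q_\zeta z,z).$$

*Proof.* The $i$-eigenspace $L_I$ of $I$ is a subalgebra. By Lie's theorem there is a sum $\chi_I$ of roots of $\mathfrak d$ with $\operatorname{tr}(\operatorname{ad}x|_{L_I})=\chi_I(x)$ for $x\in L_I$. Since $\operatorname{tr}\operatorname{ad}x=0$, we get $\operatorname{tr}(I\operatorname{ad}x)=2i\chi_I(x)$ on $L_I$. Put $a_I=\operatorname{Re}\chi_I$. Decomposing a real vector by type gives
$$\operatorname{tr}(I\operatorname{ad}x)=2\langle a_I,Ix\rangle\qquad(x\in[\mathfrak d,\mathfrak d]).$$

Let $w=[Jz,Iz]$, and apply this to $x=[Jz,Gz]=-Jw$. Only the parts of $M_z,D_z$ anticommuting with $I$ contribute to the trace, so
$$2(a_I,w)=\operatorname{tr}(I[M_z,D_z])=\operatorname{tr}(I[M_z^s,-IM_z^s])=-2\|M_z^s\|^2 .$$
Symmetrically, $\|N_z^s\|^2=(a_J,w)$. Take $\zeta=a_J-a_I$. Because $M_z$ commutes with $J$,
$$(\zeta,w)=\langle JG\zeta,M_zJIz\rangle=-\langle I\zeta,[Jz,Gz]\rangle=-\langle N_\zeta Jz,Gz\rangle=(Q_\zeta z,z).\qquad∎$$

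### A deformation argument

**Lemma 3.** *For $a,b\in\mathfrak r$ we have $N_aN_b=M_aM_b=0$. Equivalently, $Q_aGQ_b=R_aGR_b=0$.*

*Proof.* Fix $I$ and $N=N_\zeta$. Consider the complex structures $J'$ that preserve $\langle\,,\rangle$, commute with $I$, and make $\langle-IJ'\cdot,\cdot\rangle$ positive definite. They form a homogeneous space of the indefinite unitary group of $(\mathfrak d,I)$. This space is complete for the invariant metric given by the Hilbert–Schmidt norm at $J'$. On it, solve
$$\dot J_t=N+J_tNJ_t,\qquad J_0=J .$$

*Integrability is preserved.* For $x\in L_J$, the vector $y=(J_t-i)e^{-itN}x$ satisfies $\dot y=J_tNy$ and $y(0)=0$. Thus $L_{J_t}=e^{-itN}L_J$. The inner automorphism $e^{-itN}$ of $\mathfrak d_{\mathbb C}$ fixes every root. Hence $J_t$ is integrable, and Lemma 2 holds for $(I,J_t)$ with the same $\zeta$.

*The solution exists for all $t\geq0$.* For $z\in\mathfrak z$ we have $Nz=0$. Taking norms and symmetric parts at time $t$,
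$$\frac d{dt}|z|_t^2=-\langle I\dot J_tz,z\rangle=(NJ_tz,z)_t\le-\|N_z^s\|_t^2 .$$
Therefore
$$\int_0^T\|N_z^s\|_t^2\,dt\le|z|_0^2 . \tag{4}$$
The speed of $J_t$ is $2\|N_\zeta^s\|_t$. By (4), the curve has finite length on bounded intervals, so it extends to all $t\ge0$.

*The operators $N_a$ are nilpotent.* The operator $N_z$ does not depend on $t$, and the real parts of its eigenvalues are bounded by $\|N_z^s\|_t$. By (4) they vanish. Thus $\langle a,Iz\rangle=0$ for all $a\in\mathfrak r$ and $z\in\mathfrak z$, which means $Ia\in[\mathfrak d,\mathfrak d]$. So $N_a$ is nilpotent. In particular $\operatorname{tr}N_a^2=0$, whence $\|N_a\|_t^2=2\|N_a^s\|_t^2$. By (4) and Cauchy–Schwarz,
$$\int_0^\infty|N_aN_b|_t\,dt<\infty. \tag{5}$$

*A growth estimate.* For $\tau=s+it$ in the upper half-plane, $e^{sN}J_te^{-sN}$ is compatible with the symplectic form $\langle I\cdot,\cdot\rangle$. Its $(-i)$-eigenspace $e^{\tau N}\overline{L_J}$ depends holomorphically on $\tau$. In a symplectic basis, the imaginary part $Y(\tau)$ of its period matrix is therefore harmonic and positive definite. The Gram matrix of the first half of the basis is $Y(\tau)^{-1}$.

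Harnack's inequality gives $t^{-1}Y(i)\le Y(it)\le tY(i)$ for $t\ge1$. Any nonzero vector can be chosen as the first basis vector, so
$$t^{-1}|x|_1^2\le|x|_t^2\le t|x|_1^2\qquad(t\ge1).$$
Thus every fixed nonzero operator $T$ satisfies $|T|_t\ge c/t$ for some $c>0$. By (5), $N_aN_b=0$. The statement for $M$ follows by symmetry. ∎

### Idempotents

**Lemma 4.** *Let $a\in\mathfrak r$, let $E$ be the eigenspace of $Q_a$ for an eigenvalue $\kappa\ne0$, and let $a'$ be the component of $a$ in $E$. Then $GE=JE$ is an $I$-invariant subalgebra, $a'\ne0$, and*
$$([X,Y],Ja')=\kappa(IX,Y)\quad(X,Y\in GE),\qquad [Ga',Ja']=\kappa Ja'. \tag{6}$$
*The same holds for $R_a$, with $I,J$ interchanged and $\kappa$ replaced by $-\kappa$ in (6).*

*Proof.* The space $E$ is $I$-invariant. Write $N=N_a=Q_aJ$, so that $NJx=-\kappa x$ for $x\in E$. Since $N$ is a derivation with $N^2=0$, its image is abelian. Thus $[E,E]=0$. For $x,y\in E$, integrability gives
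$$\xi:=[Jx,Jy]=J([Jx,y]+[x,Jy])=-\kappa^{-1}JN\xi .$$
Hence $Q_aJ\xi=\kappa J\xi$, and $JE$ is a subalgebra.

For $X,Y\in JE$,
$$([X,Y],Ja')=([X,Y],Ja)=\langle NX,Y\rangle=\kappa\langle JX,Y\rangle=\kappa(IX,Y).$$
In particular $a'\ne0$.

Put $A=Ga'$ and $P=Ja'=IA$. For $X,Y\in JE$ we have $([X,Y],A)=\langle[X,Y],a\rangle=0$. Take the inner product of the Jacobi identity for $A,P,X$ with $P$:
$$0=(I[A,P],X)+(I[P,X],A)+(I[X,A],P)=(I[A,P],X)-\kappa(IP,X).$$
This holds for all $X\in JE$, so $[A,P]=\kappa P$. ∎

**Proposition 5.** *The space $\mathfrak r$ has an orthogonal basis $e_1,\dots,e_r$ with the following properties.*

1. *We have $Q_{e_i}=|e_i|^2\Pi_i$ and $R_{e_i}=|e_i|^2\Pi_i'$, where $\Pi_i,\Pi_i'$ are orthogonal projections onto subspaces $E_i,E_i'$ with $E_i\cap E_i'=\mathbb Re_i$. For $z\in\mathfrak z$, we have $Q_{e_i}z=R_{e_i}z=(e_i,z)e_i$.*
2. *All the projections $\Pi_i,G\Pi_iG,\Pi_j',G\Pi_j'G$ commute. The spaces $E_1,GE_1,\dots,E_r,GE_r$ are mutually orthogonal, and so are their primed analogues.*
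3. *Put $h_i=\Pi_i-G\Pi_iG$, $h_i'=\Pi_i'-G\Pi_i'G$ and $S_i=\frac12(h_i'-h_i)$. The eigenspaces of $S_i$ for $1$ and $-1$ are $\mathbb RJe_i$ and $\mathbb RIe_i$. The space $G\mathfrak z$ is abelian, and each $D_z$ is normal with $D_z^s=\sum_i(e_i,z)S_i$.*

*Proof.* Suppose that $e_1,\dots,e_k$ satisfying property 1 have been constructed, and that their orthogonal complement $\mathfrak r'$ in $\mathfrak r$ is nonzero. By (2), $Q_ae_i=R_ae_i=0$ for $a\in\mathfrak r'$ and $i\le k$.

*Step 1: choosing the next vector.* Let $\kappa$ be the maximum of $\max(|Q_a|,|R_a|)$ over unit vectors $a\in\mathfrak r'$. By (3) and Lemma 3, $|D_a^s|\le\kappa|a|$ on $\mathfrak r'$.

For a root $\lambda$, let $\lambda'$ be the projection of $\operatorname{Re}\lambda$ to $\mathfrak r'$. Then $|\lambda'|^2=\operatorname{Re}\lambda(G\lambda')\le|D^s_{\lambda'}|$, so
$$|\lambda'|\le\kappa. \tag{7}$$
The $\lambda'$ span $\mathfrak r'$, so $\kappa>0$.

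Choose a unit vector $a\in\mathfrak r'$ such that $\kappa$ is an eigenvalue of $Q_a$ or $R_a$. Let $a'$ be as in Lemma 4. It is orthogonal to $e_1,\dots,e_k$. By (6), one of $\pm\kappa$ is an eigenvalue of $\operatorname{ad}(Ga')$. Hence some root satisfies
$$\kappa=|(\lambda',a')|\le\kappa|a'|.$$
This forces $a'=a$.

Put $e=\kappa a$. By (2), $Q_ee=R_ee=|e|^2e$. By Lemma 4, $e$ has a nonzero component for every nonzero eigenvalue of $Q_e$ and of $R_e$. Thus $Q_e=|e|^2\Pi$ and $R_e=|e|^2\Pi'$ for orthogonal projections $\Pi,\Pi'$. Define $E,E',h,h',S$ accordingly.

*Step 2: normality.* The vector $[Je,Ie]=|e|^2e$ is central, so (2) gives $[\Pi,\Pi']=0$. Conjugating by $I,J,G$ and using Lemma 3, we see that $\Pi,G\Pi G,\Pi',G\Pi'G$ all commute.

Since $N_e=|e|^2\Pi J$ and $M_e=-|e|^2\Pi'I$, we find $[S,N_e]=-N_e$ and $[S,M_e]=M_e$. On the other hand, Lemma 4 gives
$$[D_e,N_e]=-|e|^2N_e,\qquad[D_e,M_e]=|e|^2M_e,$$
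and (3) gives $D_e^s=|e|^2S$. So the skew part of $D_e$ commutes with $N_e$ and $M_e$. It also commutes with $I$ and $J$, and hence with $S$. Thus $D_e$ is normal. Its symmetric part is the real part of a semisimple derivation, so $S$ is a derivation.

*Step 3: multiplicity one.* Let $C=E\cap E'$. The eigenspaces of $S$ for $1$ and $-1$ are $JC$ and $IC$. By Lemma 4, $GC=GE\cap GE'$ is a subalgebra. It lies in $\ker S$, so it acts on $JC$. Lie's theorem gives a nonzero functional $\ell:JC\to\mathbb C$ and a root $\lambda$ with
$$\ell([Gx,v])=\lambda(Gx)\ell(v)\qquad(x\in C,\ v\in JC).$$
Taking $x=e$ gives $(\lambda',e)=|e|^2$. Since $|e|=\kappa$, (7) forces $\lambda'=e$. Also $e_1,\dots,e_k\perp C$, so $\operatorname{Re}\lambda(Gx)=(e,x)$ on $C$.

For $x\in C$ we have $[Gx,Je]=R_eJx=|e|^2Jx$. Hence $\ell(Je)\neq0$, and after scaling, $\ell(Jx)=\lambda(Gx)$. In particular $\operatorname{Re}\ell(v)=(v,Je)$. By (6),
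$$|e|^2|x|^2=([Gx,Jx],Je)=\operatorname{Re}\big(\lambda(Gx)^2\big)\le(e,x)^2 .$$
Therefore $C=\mathbb Re$.

For $z\in\mathfrak z$, normality and $D_ez=0$ give $hz=h'z$. Applying $\Pi$ yields $\Pi z=h'\Pi z$, so $\Pi z\in C$. Thus $Q_ez=(e,z)e$, and likewise for $R_e$. So $e_{k+1}=e$ satisfies property 1, and the induction continues.

*Step 4: different indices.* For $i\ne j$ put $a=e_i/|e_i|^2+e_j/|e_j|^2$. Then $Q_aa=a$, so by Lemma 4 the operator $Q_a=\Pi_i+\Pi_j$ is a projection. Hence $E_i\perp E_j$. Lemma 3 gives $E_i\perp GE_j$, and the primed spaces are treated in the same way. Finally $[Je_j,Ie_i]=0$ gives $[\Pi_i,\Pi_j']=0$, and property 2 follows as in Step 2.

If $z\in\mathfrak z$ is orthogonal to $\mathfrak r$, then $Q_\zeta z=0$, so $D_z$ is skew by Lemma 2. Thus $\mathfrak z$ has a basis of vectors $z$ with $D_z$ normal. For such $z$ and any $z'\in\mathfrak z$, the equation $D_zz'=0$ implies $D_z^*z'=0$, that is, $[Gz,Gz']=0$. Sums of commuting normal operators are normal, which proves property 3. ∎

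## 4. Proof of Theorem A

The double $\mathfrak d$ of $\mathfrak g$ is solvable. Its roots are those of $\mathfrak g$ and their negatives, and closed 1-forms are central in it. Apply Proposition 5.

**Parts (a) and (b).** For $X\in\mathfrak s$, the form $X^\flat$ is closed. The normal operator $D_{X^\flat}$ preserves the ideal $\mathfrak g^*$. So it preserves the orthogonal complement $\mathfrak g$, and so do its symmetric and skew parts. This gives $\iota_XH=0$ and the normality of $\operatorname{ad}X$. The skew part $K_X$ commutes with $I,J$, hence with $J_\pm$. Also $\mathfrak s\subset G\mathfrak z$ is abelian.

Each $S_i$ preserves $\mathfrak g$ and $\mathfrak g^*$, and its eigenvalues $\pm1$ are simple. Since $GJe_i=Ie_i$, there are two cases:

* $Je_i\in\mathfrak g$ and $Ie_i\in\mathfrak g^*$, in which case put $\varepsilon_i=1$;
* $Ie_i\in\mathfrak g$ and $Je_i\in\mathfrak g^*$, in which case put $\varepsilon_i=-1$.

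Set $\alpha_i=\varepsilon_ie_i$ and $\sigma_i=\varepsilon_iS_i$. Then
$$\operatorname{ad}X=K_X+\sum_i\alpha_i(X)\sigma_i\qquad(X\in\mathfrak s), \tag{8}$$
and the $K_X$ and $\sigma_i$ are commuting derivations.

By (1), $|\alpha_i|^2P_i$ equals $J\alpha_i$ in the first case and $I\alpha_i$ in the second. Hence $\sigma_jP_i=\delta_{ij}P_i$. The operator $K_X$ kills $A_i$ by normality, and so it kills $P_i$. This proves (a).

On a joint eigenvector of the projections, at most one $h_i$ and at most one $h_j'$ are nonzero. The $1$-eigenspace of $\sigma_i$ is $\mathbb RP_i$, and its $(-1)$-eigenspace lies in $\mathfrak g^*$. This proves (b).

**The case $r=0$.** Extend $K$ by zero on $[\mathfrak g,\mathfrak g]$. Each $K_X$ annihilates $H$, because $\iota_XH=0$ for $X\in\mathfrak s$ and $dH=0$. By Lemma 1, the direct product $\mathfrak s\times[\mathfrak g,\mathfrak g]$ is GK with the same $H$.

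Its double $\mathfrak d'$ is nilpotent. There each $D_z$ is nilpotent, and is skew by Lemma 2, so it vanishes. Thus $G$ preserves the centre. A central element $z\in[\mathfrak d',\mathfrak d']$ then has $|z|^2=\langle Gz,z\rangle=0$. Every nonzero ideal of a nilpotent algebra meets the centre, so $\mathfrak d'$ is abelian.

Hence $H=0$, and $\mathfrak g$ is a semidirect product of orthogonal abelian algebras with skew action. Such an algebra is flat [Mi] and has abelian nilradical.

**Part (c).** Put
$$z_\pm=\sum_{\varepsilon_i=\pm1}\frac{e_i}{|e_i|^2},\qquad E_+=\operatorname{im}N_{z_+}=\bigoplus_{\varepsilon_i=1}E_i,\qquad E_-=\operatorname{im}M_{z_-}=\bigoplus_{\varepsilon_i=-1}E_i' .$$
Since $Iz_+$ and $Jz_-$ lie in the ideal $\mathfrak g^*$, so do $E_\pm$. Define $\mathfrak b_\pm=GE_\pm\subset\mathfrak g$.

The space $E_+$ is $I$-invariant and $E_-$ is $J$-invariant. By (1), $\mathfrak b_\pm$ is $J_+$-invariant and $J_-=\pm J_+$ on it. This also forces $\mathfrak b_+\perp\mathfrak b_-$. By Lemma 4, $\mathfrak b_\pm$ is a subalgebra on which $\omega_+$ is exact. It contains the $A_i,P_i$ with $\varepsilon_i=\pm1$.

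Let $\mathfrak b=\mathfrak b_+\oplus\mathfrak b_-$, and let $\mathfrak f$ be its orthogonal complement in $\mathfrak g$. Then $\mathfrak f=\mathfrak g\cap\ker N_{z_+}\cap\ker M_{z_-}$ is the common coadjoint stabilizer of $Iz_+$ and $Jz_-$. So it is a $J_\pm$-invariant subalgebra, and it inherits a GK structure. All $\alpha_i$ vanish on it, so the case $r=0$ applies to $\mathfrak f$. This proves (c).

**Weight spaces.** A subscript $\mu$ will denote the joint eigenspace on which each $\sigma_i$ equals $\mu(A_i)$. The spaces $\mathfrak b_\pm$, $\mathfrak f$ and all ideals of $\mathfrak g$ are sums of their weight spaces.

A vector of weight zero in $GE_i$ or $GE_i'$ lies in $GE_i\cap GE_i'=\mathbb RA_i$. So $\mathfrak b_0=\operatorname{span}(A_i)$. The nilradical $\mathfrak n$ contains all weight spaces of nonzero weight, and is killed by the $\alpha_i$. Writing $\mathfrak b'=\mathfrak b\cap\mathfrak b_0^\perp$, we obtain
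$$\mathfrak n=\mathfrak b'\oplus(\mathfrak n\cap\mathfrak f),\qquad\mathfrak n\cap\mathfrak f\text{ abelian}. \tag{9}$$
The last assertion holds because $\mathfrak n\cap\mathfrak f$ is a nilpotent ideal of $\mathfrak f$.

The space $W=\mathfrak f\oplus G\mathfrak f$ is invariant under $I$, $J$ and all the projections. On $W$:

* if $\varepsilon_i=1$, then $\sigma_i=h_i'/2$ and $\operatorname{ad}P_i=-\Pi_i'I$;
* if $\varepsilon_i=-1$, then $\sigma_i=h_i/2$ and $\operatorname{ad}P_i=-\Pi_iJ$.

In either case, $\operatorname{ad}P_i$ maps $W_\mu$ isomorphically onto $W_{\mu+\alpha_i}$ if $\mu(A_i)=-\frac12$, and kills $W_\mu$ otherwise. Projecting to $\mathfrak g$ gives
$$[P_i,\mathfrak f_\mu]=\mathfrak f_{\mu+\alpha_i}\ \text{ if }\mu(A_i)=-\tfrac12,\qquad[P_i,\mathfrak f_\mu]=0\ \text{ otherwise}. \tag{10}$$
Let $m(\mu)=\dim\mathfrak f_\mu$. Since $\dim W_\mu=m(\mu)+m(-\mu)$, we also get, for $i\ne j$,
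$$m\big(\tfrac{\alpha_i+\alpha_j}2\big)+m\big(-\tfrac{\alpha_i+\alpha_j}2\big)=m\big(\tfrac{\alpha_i-\alpha_j}2\big)+m\big(\tfrac{\alpha_j-\alpha_i}2\big). \tag{11}$$

**Part (d).** Let $\sigma=\sum_i\sigma_i$. On $\mathfrak b_+$ we have $\sigma=\frac12+\frac12\sum_{\varepsilon_i=1}h_i'$. Each $h_i'$ is traceless there, since it anticommutes with $I$. The same argument applies to $\mathfrak b_-$, so $\operatorname{tr}\sigma|_{\mathfrak b}=\frac12\dim\mathfrak b$.

On $\mathfrak f$, the only possible eigenvalue of $\sigma$ below $-\frac12$ is $-1$. By (11), its multiplicity is at most that of $0$. So $\operatorname{tr}\sigma|_{\mathfrak f}\ge-\frac12\dim\mathfrak f$. Unimodularity gives $\operatorname{tr}\sigma|_{\mathfrak g}=0$, and (d) follows. ∎

## 5. Proof of Theorem B and the Corollary

Suppose $\mathfrak n$ is abelian. If $X\in\mathfrak b_\pm$ is orthogonal to all $A_i,P_i$, then $X,J_+X\in\mathfrak n$ by (9). Exactness of $\omega_+$ on $\mathfrak b_\pm$ then forces $X=0$. Thus $\mathfrak b=\operatorname{span}(A_i,P_i)$.

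By (10), no weight of $\mathfrak f$ has a positive coefficient. By (11), the weights $-(\alpha_i+\alpha_j)/2$ do not occur either. So $\mathfrak f=V_0\oplus\bigoplus U_i$, with $V_0=\mathfrak f_0$ and $U_i=\mathfrak f_{-\alpha_i/2}$.

The space $GU_i\subset\mathfrak g^*$ is the $\frac12$-eigenspace of $\sigma_i$ on $W$. It is $J$-invariant if $\varepsilon_i=1$, and $I$-invariant if $\varepsilon_i=-1$. By (1), $U_i$ is $J_\pm$-invariant and $J_-=-\varepsilon_iJ_+$ on it. Extend $K$ by zero on the abelian ideal $[\mathfrak g,\mathfrak g]$. Then (8) exhibits $\mathfrak g$ as a model.

Conversely, in a model the $\rho_X$ commute and $\rho_{\rho_XY}=0$. So the Jacobi identity holds, and $\ker\rho$ is an abelian ideal containing the derived algebra. Each $\rho_X$ is normal and agrees with $\operatorname{ad}X$ on its own image. Hence $\ker\rho$ is the nilradical.

When $K=0$, the algebra is the product of $V_0$ and the blocks $\mathbb RA_i\ltimes(\mathbb RP_i\oplus U_i)$. Both $J_\pm$ are integrable, since $A_i$ acts on $U_i$ by a scalar. Moreover,
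$$d\omega_\pm=\sum_i\alpha_i\wedge\omega_\pm|_{U_i},\qquad d^c_\pm\omega_\pm=-\sum_i(\alpha_i\circ J_\pm)\wedge\omega_\pm|_{U_i}.$$
The forms $d^c_\pm\omega_\pm$ are opposite by the choice of signs. They are closed because $1-\frac12-\frac12=0$. Lemma 1 then gives the result for general $K$. The assertions about $H$ and splitness follow from these formulas and the definition. ∎

For the Corollary, note that a nilpotent GK algebra is abelian, by the case $r=0$. Otherwise the abelian ideal of codimension one is the nilradical. So $\mathfrak g$ is a model with $r\le1$, and $B$ is the restriction of some $\rho_X$ to $\ker\rho$. This gives the normal form, and every such normal form comes from a model.

Some $c_k$ is nonzero exactly when $r=1$ and $U_1\ne0$. In that case, a non-split structure needs $\dim V_0\ge4$, and hence $n\ge4$. ∎

## 6. Proof of Theorem C

We use standard facts about a lattice $\Gamma\subset\mathbf G$ [Ra, Chapters II–III]. Its image in $\mathbf G/\exp\mathfrak n\cong\mathfrak g/\mathfrak n$ is a lattice, and $\operatorname{Ad}\Gamma$ preserves a lattice in $\mathfrak n/[\mathfrak n,\mathfrak n]$. Also $\mathfrak g$ is unimodular. Consequently every $\operatorname{ad}X$, and hence every $\sigma_i$, is traceless on $\mathfrak g$ and on $[\mathfrak n,\mathfrak n]$.

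It suffices to show that $\mathfrak n$ is abelian, since Theorem B and unimodularity then give $\dim U_i=2$. The case $r=0$ was treated above. By Theorem A(d), the remaining cases are $r=1$, and $r=2$ with $\dim\mathfrak b=4$.

Call the eigenvalues of $\sigma=\sum\sigma_i$ *degrees*. If $r=1$, the degrees are at least $\frac12$ on $\mathfrak b'$ and at least $-\frac12$ on $\mathfrak f$. If $r=2$, they equal $1$ on $\mathfrak b'$ and are at least $-1$ on $\mathfrak f$. By (9), $[\mathfrak n,\mathfrak n]=[\mathfrak b',\mathfrak n]$ has only nonnegative degrees. Since the trace vanishes, it has degree zero.

**Case $r=1$.** If $X\in\mathfrak b$ is orthogonal to $A_1,P_1$, then $[X,J_+X]$ has degree $1$, so it vanishes. Exactness gives $X=0$. Thus $[\mathfrak n,\mathfrak n]=[P_1,\mathfrak n]$ has degrees at least $\frac12$, and must vanish.

**Case $r=2$.** Here $\mathfrak b'=\operatorname{span}(P_1,P_2)$ is abelian. By (10), $[\mathfrak n,\mathfrak n]$ is the sum of the $\mathfrak f_\lambda$ for which $\lambda$ has a positive coefficient. Put
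$$\nu=\tfrac12(\alpha_1-\alpha_2),\qquad\mu=-\tfrac12(\alpha_1+\alpha_2).$$
The degree condition excludes the weights $\alpha_i/2$ and $-\mu$, and gives $[\mathfrak n,\mathfrak n]=\mathfrak f_\nu\oplus\mathfrak f_{-\nu}$. Since $\sigma_1$ is traceless there, both summands have the same dimension $k$. By (11), $m(\mu)=2k$. Unimodularity now reads
$$1-k-\tfrac12m(-\alpha_i/2)=0\qquad(i=1,2).$$

Suppose $k\ne0$. Then $k=1$ and $m(-\alpha_i/2)=0$. The surjection $\operatorname{ad}P_1:\mathfrak f_\mu\to\mathfrak f_\nu$ commutes with every $K_X$. So the skew operators $K_X$ preserve a line in the plane $\mathfrak f_\mu$, and therefore vanish on that plane. The roots on $\mathfrak n/[\mathfrak n,\mathfrak n]$ are thus $\alpha_1,\alpha_2,\mu,\mu$, together with purely imaginary ones.

Choose $\gamma\in\Gamma$ such that $0,\alpha_1(\gamma),\alpha_2(\gamma),\mu(\gamma)$ are distinct. Then $e^{\mu(\gamma)}$ is a double eigenvalue of an invertible integer matrix, and is an algebraic unit. Its conjugates are also double eigenvalues, so all its other conjugates have modulus one. Its norm then has modulus $e^{\mu(\gamma)}\ne1$, a contradiction. Hence $k=0$.

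Finally, in dimension six, $H\neq0$ forces $\dim V_0=2$, so the structure is split. ∎

## 7. Proof of Theorem D

Put $q=2p+1$, and index the matrix units $E_{ab}$ by $-p\le a,b\le p$. The antilinear involution $\vartheta(E_{ab})=-E_{-b,-a}$ of $\mathfrak{sl}_q(\mathbb C)$ defines $\mathfrak{su}(p+1,p)$. It preserves the diagonal subalgebra $\mathfrak h$ and the strictly upper triangular subalgebra $\mathfrak u$. Write $\mathfrak h^\vartheta=\mathfrak a\oplus\mathfrak m$, where $\mathfrak a$ consists of real matrices and $\mathfrak m$ of imaginary ones. Both have dimension $p$.

Let $\mathfrak t$ be a complement of $\mathfrak m$ in $\mathfrak h^\vartheta$, to be chosen below. By the Iwasawa decomposition, the subalgebra $\mathfrak q=\mathfrak t\oplus\mathfrak u^\vartheta$ is complementary to the isotropy algebra of the Hermitian symmetric space of $SU(p+1,p)$. So $\mathfrak q$ is Kähler, and its double $\mathfrak d=\mathfrak q\ltimes\mathfrak q^*$ carries a pair $I,J$.

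### The dual algebra

The space $\mathfrak k=\operatorname{span}_{\mathbb C}\{E_{ab}:b-a>p\}^\vartheta$ is an abelian ideal of $\mathfrak q$. Hence $\mathfrak l=\mathfrak k\oplus\operatorname{ann}\mathfrak k$ is a Lagrangian abelian ideal of $\mathfrak d$, and $G\mathfrak l$ is a Lagrangian complement. Put
$$\mathfrak g=\mathfrak d/\mathfrak l=\mathfrak t\ltimes\mathfrak n,\qquad\mathfrak n=(\mathfrak u^\vartheta/\mathfrak k)\ltimes\mathfrak k^* .$$
Identify $G\mathfrak l$ with $\mathfrak g$ and $\mathfrak l$ with $\mathfrak g^*$. Then $\mathfrak d$ is the double of $\mathfrak g$ for $H=\langle[\cdot,\cdot],\cdot\rangle|_{G\mathfrak l}$, which is closed by the Jacobi identity. The operator $G$ interchanges the two summands. By Section 2, $\mathfrak g$ is GK.

### Dihedral symmetry

The trace form identifies $\mathfrak k^*_{\mathbb C}$ with the quotient of $\mathfrak{sl}_q$ having basis the classes of the $E_{ab}$ with $a-b>p$. Read the indices modulo $q$. Then $\mathfrak n_{\mathbb C}$ has a basis $e_{ab}$ indexed by the pairs with $b-a\in\{1,\dots,p\}$ modulo $q$. Call this residue the *length* of $e_{ab}$.

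Matrix commutators show that, up to antisymmetry, the only nonzero brackets are
$$[e_{ab},e_{bc}]=e_{ac}\quad\text{when the two lengths add up to at most }p. \tag{12}$$
Indeed, let the lengths be $k,l$. If both matrices are upper triangular, then $c-a=k+l$. If exactly one is lower triangular, then $c-a=k+l-q$. In both cases $E_{ac}$ survives in the relevant quotient exactly when $k+l\le p$. Two lower triangular basis elements cannot be composed.

Thus $\mathfrak n$ is exactly $p$-step nilpotent, and $\dim\mathfrak g=p+pq=2p(p+1)$. By (12), the complex linear maps
$$t:e_{ab}\mapsto e_{a+1,b+1},\qquad s:e_{ab}\mapsto-e_{-b,-a}$$
are automorphisms. They generate a dihedral group $\Delta$ of order $2q$. The real form $\mathfrak n$ is the fixed set of $s$ composed with conjugation of coefficients.

The elements $x_j=e_{p+j,p+j+1}$, $j\in\mathbb Z/q$, generate $\mathfrak n_{\mathbb C}$. They satisfy $tx_j=x_{j+1}$ and $sx_j=-x_{-j}$. Let $\beta_j$ be the weight of $\mathfrak h$ on $x_j$. These weights identify
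$$\mathfrak h^\vartheta\cong\Big\{(\beta_j)\in\mathbb C^q:\ \sum_j\beta_j=0,\ \ \beta_{-j}=\overline{\beta_j}\Big\},$$
and $\mathfrak m$ corresponds to the purely imaginary tuples.

### The lattice

There is a Galois extension $F\subset\mathbb C$ of $\mathbb Q$ with group $\Delta$ in which $s$ is complex conjugation. To obtain one, take a prime $\ell\equiv1\pmod{4q}$. The ring class field of $\mathbb Z[\ell i]$ is cyclic over $\mathbb Q(i)$, with group $\mathbb F_\ell^\times/\{\pm1\}$, on which complex conjugation acts by inversion [Co, §7 and Lemma 9.3]. Let $F$ be its subfield of degree $q$ over $\mathbb Q(i)$.

Let $\Delta$ act on the $F$-span of the $e_{ab}$ by $\gamma(c\,e_{ab})=\gamma(c)\gamma(e_{ab})$. By Galois descent, the fixed set is a rational form of $\mathfrak n$. Its intersection $\Lambda$ with the $\mathcal O_F$-span of the $e_{ab}$ is a full lattice in $\mathfrak n$, closed under brackets.

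The field $F_0=F\cap\mathbb R$ has embeddings $t^j|_{F_0}$, and $\overline{t^j(u)}=t^{-j}(u)$ for $u\in F_0$. So it has one real place and $p$ complex places. By Dirichlet's theorem, its positive units form a free abelian group with a basis $u_1,\dots,u_p$. They have norm one. We can therefore choose $X_k\in\mathfrak h^\vartheta$ with
$$e^{\beta_j(X_k)}=t^j(u_k)\qquad\text{for all }j.$$
Dirichlet's theorem also shows that the $X_k$ are independent modulo $\mathfrak m$. Take $\mathfrak t=\operatorname{span}(X_k)$.

The automorphism $\exp\operatorname{ad}X_k$ multiplies each $e_{ab}$ by a unit of $\mathcal O_F$. It commutes with the semilinear action of $\Delta$, as one sees on the generators $x_j$. So it preserves $\Lambda$.

Let $m$ be a positive integer divisible by all denominators in the Baker–Campbell–Hausdorff series up to order $p$. Then $\exp(m\Lambda)$ is a lattice in $\exp\mathfrak n$, invariant under these automorphisms. Hence
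$$\Gamma=\Big(\bigoplus_k\mathbb ZX_k\Big)\ltimes\exp(m\Lambda)$$
is a cocompact lattice in $\mathbf G=\mathfrak t\ltimes\exp\mathfrak n$. The left-invariant GK structure descends to $\Gamma\backslash\mathbf G$.

No nonzero element of $\mathfrak t$ acts nilpotently, so $\mathfrak n$ is the nilradical. Since $\exp\operatorname{ad}X_1$ has an eigenvalue off the unit circle, $\Gamma$ is not virtually abelian. A Kähler solvmanifold is a finite quotient of a torus [Ha], so $\Gamma\backslash\mathbf G$ admits no Kähler structure. ∎

For $p=1$ one obtains the manifolds underlying certain Inoue surfaces. For $p=2$ one obtains a twelve-dimensional example with $r=2$ and non-abelian nilradical. Thus both bounds in Theorem C are sharp.
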